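# A SHORT PROOF OF THE RATE OF CONVERGENCE OF THE EULER-EXPONENTIAL SCHEME FOR STOCHASTIC SCHRÖDINGER EQUATIONS

Claude

*Autonomous unpublished manuscript*

Mora proved that his projected Euler-exponential scheme computes the mean values of finite-dimensional quantum observables with an error of order 1. We obtain this theorem from two moment computations and an algebraic identity that removes the projection. The argument needs no auxiliary process and no derivative of the projection. It also weakens the hypothesis on the simulated noise from compact support to a finite fourth moment. An example shows that the fourth moment is needed.

## 1. Introduction.

1.1. *Objectives.* Our aim is to give an elementary proof of the main theorem of Mora [6], namely its Theorem 2. That theorem concerns the approximation of $\mathbf E\langle Z_T,AZ_T\rangle$, where $A\in\mathbb C^{d,d}$ and $Z$ solves the Itô equation on $\mathbb C^d$

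$$
Z_t=Z_0+\int_0^t\bigl(GZ_s+D(Z_s)\bigr)\,ds+\sum_{k=1}^n\int_0^tE_k(Z_s)\,dW^k_s,\qquad \|Z_0\|=1. \tag{1}
$$

The data are an $n$-dimensional Brownian motion $W$, a self-adjoint matrix $H$ and arbitrary matrices $L_1,\dots,L_n$. With $a_k(z)=\operatorname{Re}\langle z,L_kz\rangle$, the coefficients are

$$
G=-iH-\frac12\sum_{k=1}^nL_k^*L_k,\qquad
D(z)=\sum_{k=1}^n\Bigl(a_k(z)L_kz-\frac12a_k(z)^2z\Bigr),\qquad
E_k(z)=L_kz-a_k(z)z.
$$

The numerical method is Scheme 2 of [6], which we now recall.

SCHEME (Projected Euler-exponential). Fix $T>0$ and $M\in\mathbb N$, and put $h=T/M$. Take i.i.d. real random variables $\xi_m^k$, $0\le m<M$, $1\le k\le n$, whose law is symmetric and has variance 1. Write $\xi_m=(\xi_m^1,\dots,\xi_m^n)$. Starting from a random unit vector $\hat Z_0$ independent of $(\xi_0,\dots,\xi_{M-1})$, set

$$
\hat Z_{m+1}=p\bigl(\Phi(\hat Z_m,\xi_m)\bigr),\qquad
\Phi(z,\xi)=e^{hG}\Bigl(z+hD(z)+\sqrt h\sum_{k=1}^n\xi^kE_k(z)\Bigr),
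$$

where $p(w)=w/\|w\|$ for $w\ne0$, and $p(0)=0$.

Mora showed that the error at time $T$ is of order $h$ when $\xi_0^1$ is bounded. We prove the same estimate whenever $\xi_0^1$ has a fourth moment, so that Gaussian noise is allowed. The first part of [6] gives a separate error expansion for globally Lipschitz equations, which is neither used nor reproved here.

Section 2 fixes the notation. Section 3 derives the master equation from (1). Section 4 states and proves the theorem. Section 5 shows that the moment condition cannot be dropped.

1.2. *Motivation and earlier work.* The proof in [6], the only one known to us, follows Milshtein [5] and Talay [8] in writing the global error as a sum of local errors. It measures them with a quotient of quadratic forms built from the adjoint master equation. Each step of the scheme is compared with an auxiliary semimartingale with jumps. Both are kept away from the singularity of the quotient by means of the compact support hypothesis (Lemmas 6 and 7 of [6]). The local errors are then estimated through fourth-order Taylor expansions, repeated use of Itô's formula with jumps (Lemma 8 of [6]), and a long computation of a generator acting on the quotient, whose details are omitted there.

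We keep two ingredients of that proof: the master equation and the summation of local errors. We work with the density matrix $\mathbf E\,\hat Z_m\hat Z_m^*$. Li and Li [4, Theorem II.5] use density matrices in this way to find the local errors of unnormalized exponential schemes for the linear stochastic Schrödinger equation. Cao and Lu [2] treat deterministic schemes for the master equation that are normalized by their trace.

In the deterministic setting, the normalizing factor differs from 1 only by the trace of the local error. For our scheme, $r=\|\Phi\|^2-1$ is random and in general of size $h$, whereas the local error has to be of size $h^2$. We handle this with the identity

$$
\frac1{1+r}=1-r+\frac{r^2}{1+r},
$$

which is familiar from the study of the bias of ratio estimators. After multiplication by $\Phi\Phi^*$, the last term has norm $r^2$, however close $\Phi$ is to the origin. Only two polynomial moments and their traces then remain to be estimated.

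## 2. Notation.

Vectors are columns and $\langle x,y\rangle=x^*y$. Matrices carry the norm $\|B\|=(\operatorname{tr}B^*B)^{1/2}$, as in [6]. Thus

$$
\langle x,Bx\rangle=\operatorname{tr}(Bxx^*),\qquad \|xy^*\|=\|x\|\,\|y\|,\qquad |\operatorname{tr}(AB)|\le\|A\|\,\|B\|.
$$

The letter $C$ denotes constants that depend only on $d$, $n$, $H$, $L_1,\dots,L_n$ and $\mathbf E(\xi_0^1)^4$. By $O(h^j)$ we mean a deterministic scalar, vector or matrix whose norm is at most $Ch^j$ for all $h\in\,]0,1]$ and all unit vectors $z$. The symbols $K$ and $K_0$ stand for positive increasing functions that do not depend on $M$.

We write $b(z)=Gz+D(z)$ for the drift of (1). The generator of the master equation is the linear map on $\mathbb C^{d,d}$ given by

$$
\mathcal L(\rho)=G\rho+\rho G^*+\sum_{k=1}^nL_k\rho L_k^*,
$$

and $\lambda$ denotes its operator norm.

## 3. The master equation.

We shall use three identities, valid for all $z\in\mathbb C^d$ and $\rho\in\mathbb C^{d,d}$:

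$$
\operatorname{tr}\mathcal L(\rho)=0, \tag{2}
$$

$$
\operatorname{Re}\langle z,E_k(z)\rangle=a_k(z)\bigl(1-\|z\|^2\bigr), \tag{3}
$$

$$
b(z)z^*+zb(z)^*+\sum_{k=1}^nE_k(z)E_k(z)^*=\mathcal L(zz^*). \tag{4}
$$

The first holds because $G+G^*+\sum_kL_k^*L_k=0$, and the second is immediate from the definition of $E_k$. For the third, expand

$$
E_k(z)E_k(z)^*=L_kzz^*L_k^*-\bigl[a_k(z)(L_kzz^*+zz^*L_k^*)-a_k(z)^2zz^*\bigr].
$$

The sum of the square brackets over $k$ is $D(z)z^*+zD(z)^*$, which gives (4).

The next lemma is classical (see, e.g., [1, 3] and Lemma 5 of [6]). We include its proof for completeness.

LEMMA 1. *Equation* (1) *has a unique continuous solution on $[0,\infty[$. It satisfies $\|Z_t\|=1$ a.s., and $\rho_t=\mathbf E\,Z_tZ_t^*$ is given by $\rho_t=e^{t\mathcal L}\rho_0$.*

PROOF. An Itô equation with locally Lipschitz coefficients has a unique continuous solution up to its explosion time (see, e.g., Chapter V of [7]). Let $\zeta$ be the first time at which $\|Z_t\|=2$. Up to $\zeta$, Itô's product rule and (4) give

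$$
d(Z_tZ_t^*)=\mathcal L(Z_tZ_t^*)\,dt+\sum_{k=1}^n\bigl(E_k(Z_t)Z_t^*+Z_tE_k(Z_t)^*\bigr)\,dW_t^k. \tag{5}
$$

Take the trace. By (2) and (3), the bounded process $y_t=1-\|Z_{t\wedge\zeta}\|^2$ satisfies

$$
y_t=-2\sum_{k=1}^n\int_0^{t\wedge\zeta}a_k(Z_s)\,y_s\,dW_s^k.
$$

Hence $\mathbf Ey_t^2\le C\int_0^t\mathbf Ey_s^2\,ds$, and Gronwall's lemma gives $y=0$. So $\zeta=\infty$, there is no explosion, and $\|Z_t\|=1$. The integrands in (5) are therefore bounded, and taking expectations yields $d\rho_t/dt=\mathcal L(\rho_t)$. $\square$

## 4. Rate of convergence.

A law with compact support has a fourth moment, so the following statement contains Theorem 2 of [6].

THEOREM 1. *Assume that $\mathbf E(\xi_0^1)^4<\infty$ and that*

$$
\bigl|\mathbf E\langle Z_0,BZ_0\rangle-\mathbf E\langle\hat Z_0,B\hat Z_0\rangle\bigr|\le\|B\|\,K_0(T)\frac TM\qquad\text{for all }B\in\mathbb C^{d,d}. \tag{6}
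$$

*Then, for every $A\in\mathbb C^{d,d}$,*

$$
\bigl|\mathbf E\langle Z_T,AZ_T\rangle-\mathbf E\langle\hat Z_M,A\hat Z_M\rangle\bigr|\le\|A\|\,K(T)\frac TM. \tag{7}
$$

The theorem rests on the following one-step estimate.

LEMMA 2. *Assume that $\mathbf E(\xi_0^1)^4<\infty$. For a unit vector $z$ and $h\in\,]0,1]$, put $\Phi=\Phi(z,\xi_0)$ and $P=p(\Phi)p(\Phi)^*$. Then*

$$
\mathbf EP=zz^*+h\mathcal L(zz^*)+O(h^2).
$$

PROOF. Set $\Delta=\Phi\Phi^*-zz^*$ and $r=\operatorname{tr}\Delta=\|\Phi\|^2-1$. Then $(1+r)P=zz^*+\Delta$. Multiplying by $1-r$, we obtain

$$
P=zz^*+\Delta-r\,zz^*-r\Delta+r^2P. \tag{8}
$$

It is enough to prove that

$$
\mathbf E\Delta=h\mathcal L(zz^*)+O(h^2),\qquad \mathbf E(r\Delta)=O(h^2). \tag{9}
$$

Indeed, by (2), the traces of these two relations read $\mathbf Er=O(h^2)$ and $\mathbf Er^2=O(h^2)$. Since $\|P\|\le1$, we have $\|\mathbf E(r^2P)\|\le\mathbf Er^2$. The lemma then follows by taking expectations in (8).

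To prove (9), abbreviate $\xi_0$ to $\xi$ and write $\Phi=u+\sqrt h\sum_k\xi^kv_k$, with the deterministic vectors

$$
u=e^{hG}\bigl(z+hD(z)\bigr)=z+hb(z)+O(h^2),\qquad v_k=e^{hG}E_k(z)=E_k(z)+O(h).
$$

Then

$$
\Delta=\sqrt h\sum_k\xi^kX_k+hY,
$$

where

$$
X_k=uv_k^*+v_ku^*,\qquad Y=\frac{uu^*-zz^*}{h}+\sum_{j,k}\xi^j\xi^k\,v_jv_k^*.
$$

Clearly $X_k=O(1)$, while (3) gives $\operatorname{tr}X_k=2\operatorname{Re}\langle u,v_k\rangle=O(h)$. The first term of $Y$ equals $b(z)z^*+zb(z)^*+O(h)$. As $\mathbf E\,\xi^j\xi^k=\delta_{jk}$, identity (4) gives $\mathbf EY=\mathcal L(zz^*)+O(h)$. The fourth moment hypothesis gives $\mathbf E\|Y\|^2=O(1)$.

Finally, $Y$ is an even function of $\xi$, so $\mathbf E\xi^k=0$ and $\mathbf E(\xi^kY)=0$ by symmetry. Therefore

$$
\mathbf E\Delta=h\,\mathbf EY=h\mathcal L(zz^*)+O(h^2)
$$

and

$$
\mathbf E(r\Delta)=h\sum_k(\operatorname{tr}X_k)X_k+h^2\,\mathbf E\bigl((\operatorname{tr}Y)Y\bigr)=O(h^2).
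$$

This is (9). $\square$

PROOF OF THEOREM 1. The scheme never leaves the unit sphere. Indeed, for $\|z\|=1$ and any $\xi\in\mathbb R^n$, the definition of $D$ and (3) give

$$
\operatorname{Re}\bigl\langle z,e^{-hG}\Phi(z,\xi)\bigr\rangle=1+\frac h2\sum_ka_k(z)^2>0,
$$

so that $\Phi(z,\xi)\neq0$.

Put $\hat\rho_m=\mathbf E\,\hat Z_m\hat Z_m^*$. The left-hand side of (7) is $|\operatorname{tr}(A(\hat\rho_M-\rho_T))|$, so it suffices to show that $\|\hat\rho_M-\rho_T\|\le K(T)h$. If $h>1$, then $\|\hat\rho_M-\rho_T\|\le2\le2h$.

Let $h\le1$. The unit vector $\hat Z_m$ is independent of $\xi_m$, so Lemma 2 applies conditionally on $\hat Z_m$. Since $\mathcal L$ is linear and $e^{h\mathcal L}=I+h\mathcal L+O(h^2)$, we get

$$
\hat\rho_{m+1}=e^{h\mathcal L}\hat\rho_m+R_m,\qquad\|R_m\|\le Ch^2.
$$

Iterating this relation and using Lemma 1, we find

$$
\hat\rho_M-\rho_T=e^{T\mathcal L}(\hat\rho_0-\rho_0)+\sum_{m=0}^{M-1}e^{(M-1-m)h\mathcal L}R_m. \tag{10}
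$$

Choosing the self-adjoint matrix $B=\hat\rho_0-\rho_0$ in (6) gives $\|\hat\rho_0-\rho_0\|\le K_0(T)h$. As $Mh=T$, we conclude that

$$
\|\hat\rho_M-\rho_T\|\le e^{\lambda T}\bigl(K_0(T)+CT\bigr)h.
$$

Thus (7) holds for all $M$ with $K(T)=2+e^{\lambda T}(K_0(T)+CT)$. $\square$

REMARK 1. The factor $e^{\lambda T}$ can be replaced by $\sqrt d$, so the discretization error grows at most linearly in $T$. This comes from the well-known contractivity of the master equation. By Lemma 1, $\|e^{t\mathcal L}(zz^*)\|\le1$ for every unit vector $z$. If $R$ is self-adjoint with eigenvalues $\mu_j$, its spectral decomposition then gives

$$
\|e^{t\mathcal L}R\|\le\sum_j|\mu_j|\le\sqrt d\,\|R\|.
$$

This bound applies to each term on the right-hand side of (10).

REMARK 2. The only properties of $e^{hG}$ that we used are its invertibility and the expansion $I+hG+O(h^2)$. Since $\operatorname{Re}\langle x,Gx\rangle\le0$, the matrix $(I-hG)^{-1}$ exists and is a contraction. It equals $I+hG+h^2G^2(I-hG)^{-1}$, and so it has both properties. Hence Theorem 1 also holds for Scheme 3 of [6], in which $(I-hG)^{-1}$ replaces $e^{hG}$.

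## 5. An example.

We end by showing that (7) can fail for every symmetric law of variance 1 that has no fourth moment.

EXAMPLE 1. Take $d=2$, $n=1$, $H=0$ and

$$
L_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_0=\hat Z_0=\begin{pmatrix}1\\0\end{pmatrix}.
$$

Here $a_1=0$ and $G=-I/2$. Thus $Z_t=(\cos W_t,\sin W_t)^\top$ and $\mathbf E\langle Z_T,AZ_T\rangle=\mathbf E\cos2W_T=e^{-2T}$.

One step of the scheme is the rotation by the angle $\theta_m=\arctan(\sqrt h\,\xi_m^1)$. These angles are i.i.d. and symmetric, so $\mathbf E\langle\hat Z_M,A\hat Z_M\rangle=q^M$, where

$$
q=\mathbf E\cos2\theta_0=1-2h+2h^2\kappa_h,\qquad\kappa_h=\mathbf E\frac{(\xi_0^1)^4}{1+h(\xi_0^1)^2}.
$$

Since $e^{-2h}\le1-2h+2h^2$, we have $q\ge e^{-2h}+2h^2(\kappa_h-1)$. Whenever $\kappa_h\ge1$, it follows that

$$
q^M-e^{-2T}\ge2Te^{-2T}(\kappa_h-1)\,h.
$$

By monotone convergence, $\kappa_h\to\mathbf E(\xi_0^1)^4$ as $h\to0$. So (7) fails when this moment is infinite. For Gaussian noise the limit is 3, which shows that the order 1 in Theorem 1 cannot be improved.
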